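\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introTheorem}{Theorem}
\renewcommand{\theintroTheorem}{\Alph{introTheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\weight}{\mathbin{\vrule height 1.6ex depth 0pt width 0.14ex\vrule height 0.14ex depth 0pt width 1.3ex}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}
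\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Div}{div}

\title{Parabolic rectifiability of the Brakke flow\\ by a sphere barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Liu and Workman proved that the space-time support of a $k$-dimensional Brakke flow is parabolic $(k+2)$-rectifiable. We give a short proof, which compares two time slices by means of one shrinking sphere and uses neither tangent flows nor a compactness theorem. The same barrier then yields their results on the almost everywhere uniqueness of tangent flows and the equality of densities.
\end{abstract}

\begin{tabular}{ l p{8.5cm} }
\textbf{MSC 2020} & 53E10, 28A75, 49Q20 \\
\textbf{Keywords} & Brakke flow, parabolic rectifiability, sphere barrier
\end{tabular}

\bigskip

Fix integers $1 \le k \le n$, an open interval $J \subset \R$ and an open set $U \subset \R^n$. Integrating a $k$-dimensional Brakke flow $\{\mu(t) : t \in J\}$ in $U$ over time produces its space-time measure $\|V\|$, the Radon measure on $J \times U$ with
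\begin{equation}\label{eq:fubini}
\|V\|(B) = \int_J \mu(t)(B_t)\,dt, \qquad B_t = \{x : (t,x) \in B\},
\end{equation}
for Borel sets $B$. The purpose of this paper is to give a simpler proof of the main theorem of Liu and Workman \cite{LW}.

\begin{introTheorem}[\cite{LW}]\label{thm:A}
For every $k$-dimensional Brakke flow over $J \times U$, the set $\spt\|V\|$ is (vertically) parabolic $(k+2)$-rectifiable.
\end{introTheorem}

Rectifiability is meant in the sense of Mattila \cite{Mattila}, which asks for graphs with arbitrarily small Lipschitz constant; see \ref{def:rect}. We also reprove the consequences drawn in \cite{LW}. In the statement, $\mu^{a;r}$ is the flow rescaled parabolically about $a$ (see \ref{para:rescale}), $\Theta(V,a)$ is the Gaussian density (see \ref{para:gauss}), and the remaining symbols are explained in section \ref{subsec:notation}.

\begin{introTheorem}[\cite{LW}]\label{thm:B}
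For every $k$-dimensional Brakke flow over $J \times U$, and $\|V\|$ almost every $a = (t,x)$,
\[
\lim_{r \downarrow 0} \mu^{a;r}(s) = \boldsymbol{\Theta}^k(\mu(t),x)\, \HH^k \weight \Tan^k(\mu(t),x) \quad \text{for all } s \in \R,
\]
so that the tangent flow at $a$ is unique, static and planar, and
\[
\Theta(V,a) = \boldsymbol{\Theta}^k(\mu(t),x) = \frac{\Theta^{k+2}_\rho(\|V\|,a)}{2\al(k)} = \frac{\Theta^{k+2}_d(\|V\|,a)}{\be(k)}.
\]
In addition,
\[
\|V\| = \HH^{k+2}_\rho \weight \boldsymbol{\nu}(k)^{-1}\Theta^{k+2}_\rho(\|V\|,\cdot) = \HH^{k+2}_d \weight \boldsymbol{\omega}(k)^{-1}\Theta^{k+2}_d(\|V\|,\cdot).
\]
\end{introTheorem}

Before \cite{LW}, White's stratification \cite{White} provided some static planar tangent flow at almost every point, without uniqueness. The only earlier proof of \textbf{Theorem \ref{thm:A}} that we know of is the blow-up argument in \cite{LW}. There a parabolic Besicovitch theorem supplies points at which the tangent plane is approximately continuous in space-time. Tangent flows at such points are analysed using the compactness theorem for Brakke flows, a convergence theorem for their space-time-Grassmann measures, backward self-similarity, and the structure of stationary varifolds with constant tangent plane. A lower mass bound then confines the support to a cone. Of these tools we keep only the lower mass bound, whose proof is included. The convergence theorem of \cite{LW} is neither used nor reproved.

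The proof given here rests on the following observation. To place a set in a Lipschitz graph one has to examine pairs of its points, and it is enough to examine each pair from its earlier point. So let $(t,x)$ and $(t',x')$, with $t \le t'$, be at parabolic distance $r$, and suppose that each lies in a time slice which is already close to its tangent plane at scale $r$. Let $T$ be the tangent plane at $(t,x)$. A ball of radius comparable to $r/\varepsilon$ which touches $x+T$ at $x$ carries almost no mass at time $t$. If it shrinks by mean curvature, it still carries almost no mass at time $t'$. But if $x'$ were further than $2\varepsilon r$ from $x+T$, then one such shrunken ball would contain $\B(x',\varepsilon r)$, where $\mu(t')$ has a definite amount of mass. This covers $\|V\|$ almost all of space-time by graphs, and the lower mass bound shows that the rest of the support is $\HH^{k+2}_d$ null. For \textbf{Theorem \ref{thm:B}}, Lebesgue's density theorem on these graphs identifies the limit of the rescaled slices at sufficiently many times, and the barrier fills in the other times.

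The individual ingredients are classical. The sphere barrier is Brakke's \cite[3.6, 3.7]{Brakke}. Its combination with Huisken's monotonicity formula \cite{Huisken} is Ecker's local monotonicity formula \cite[Chapter 4]{Ecker}. The lower mass bound is a form of Brakke's clearing out lemma \cite[6.3]{Brakke}, which we derive from monotonicity in the usual way (cf.\ \cite[Chapter 4]{Ecker}). The passage from cones to graphs is as in \cite[3.5]{Mattila} and \cite{LW}. That a forward cone condition implies a two-sided one was used by Colding and Minicozzi \cite{CM}, for different cones, in their study of singular sets. Our contribution is to obtain the cone condition directly from the barrier and the tangent planes of the slices.

Section \ref{sec:prelim} contains the definitions and the barrier inequality. \textbf{Theorem \ref{thm:A}} is proved in section \ref{sec:rect}, and \textbf{Theorem \ref{thm:B}} in section \ref{sec:tangent}.

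\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{subsec:notation}

\begin{para}[Euclidean space]
We write $\B(x,r)$ for closed balls, $\KK(X)$ for the continuous functions on $X$ with compact support, and $u_+ = \max\{u,0\}$. The Hausdorff measure $\HH^k$ is normalised to agree with Lebesgue measure $\LL^k$ on $\R^k$, $\al(k)$ is the volume of the unit ball of $\R^k$, and $\boldsymbol{\Theta}^k(\lambda,x) = \lim_{r \downarrow 0} \lambda(\B(x,r))/(\al(k)r^k)$. A plane $S$ in the Grassmannian $\G(n,k)$ is identified with the orthogonal projection onto it, $\|S-T\|$ is the operator norm, and $\Div_S X = \operatorname{trace}(S \circ \mathrm{D}X)$.
\end{para}

\begin{para}[Parabolic metrics]\label{para:metrics}
For $a = (t,x)$ and $b = (t',x')$ in $\R \times \R^n$ put
\[
d(a,b) = (|t-t'| + |x-x'|^2)^{1/2}, \qquad \rho(a,b) = \max\{|t-t'|^{1/2}, |x-x'|\},
\]
so that $\rho \le d \le \sqrt2\rho$. For $T \in \G(n,k)$ the projection $\p_T(t,x) = (t,Tx)$ satisfies
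\begin{equation}\label{eq:pyth}
d(a,b)^2 = d(\p_T a,\p_T b)^2 + |T^\perp(x'-x)|^2.
\end{equation}
For $\sigma \in \{d,\rho\}$, let $\B_\sigma(a,r)$ be the closed ball, let $\HH^{k+2}_\sigma$ be the Hausdorff measure built from $(\operatorname{diam}_\sigma/2)^{k+2}$, and let
\[
\Theta^{k+2}_\sigma(\|V\|,a) = \lim_{r \downarrow 0} r^{-k-2}\|V\|(\B_\sigma(a,r)).
\]
The measures $\HH^{k+2}_d$ and $\HH^{k+2}_\rho$ have the same null sets. On $\R \times \R^k$, uniqueness of Haar measure gives $\HH^{k+2}_\sigma = \kappa_\sigma \LL^{k+1}$ with $0 < \kappa_\sigma < \infty$. The constants in Theorem \ref{thm:B} are the volume $\be(k)$ of the unit $d$-ball of $\R \times \R^k$, and
\[
\boldsymbol{\omega}(k) = \be(k)\kappa_d, \qquad \boldsymbol{\nu}(k) = 2\al(k)\kappa_\rho.
\]
\end{para}

\subsection{Parabolic Rectifiability}

\begin{definition}[{\cite[3.1, 3.6]{Mattila}}]\label{def:rect}
Let $L > 0$ and $T \in \G(n,k)$. A set $G \subset \R \times \R^n$ is a (vertical) $(k+2,L)$-Lipschitz graph over $T$, or briefly an \emph{$L$-graph}, if
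\[
|T^\perp(x'-x)| \le L\, d(\p_T a,\p_T b) \quad \text{for all } a = (t,x),\ b = (t',x') \text{ in } G.
\]
Equivalently, $G$ is the graph of an $L$-Lipschitz map from a subset of $(\R \times T,d)$ to $T^\perp$. A set is \emph{(vertically) parabolic $(k+2)$-rectifiable} if, for each $L > 0$, countably many $L$-graphs cover $\HH^{k+2}_d$ almost all of it.
\end{definition}

\subsection{Brakke Flow}

\begin{para}[Basic properties]\label{para:brakke}
As in \cite{LW}, Brakke flows are those of \cite[6.3]{Ilmanen}, with integer multiplicity. One such flow $\mu$ over $J \times U$ is fixed from now on. We use only the following standard properties.
\begin{enumerate}[label=(\roman*)]
\item For almost every $t$, $\mu(t)$ is the weight of an integral $k$-varifold $V(t)$ with mean curvature $\h \in L^2_{\mathrm{loc}}(\mu(t))$. Thus, with $S$ denoting its tangent plane,
\[
\int \Div_S X + X \cdot \h \ d\mu(t) = 0 \quad \text{for } X \in C^1_c(U,\R^n).
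\]
Moreover $\h \perp S$ at $\mu(t)$ almost every point, by \cite[5.8]{Brakke}.
\item If $[t_1,t_2] \subset J$ and $0 \le \phi \in C^3_c([t_1,t_2] \times U)$, then
\[
\mu(t)(\phi(t,\cdot))\Big|_{t=t_1}^{t=t_2} \le \int_{t_1}^{t_2}\!\!\int \partial_t\phi + \nabla\phi \cdot \h - \phi|\h|^2 \ d\mu(t)\,dt.
\]
\item For compact $K \subset U$, the function $t \mapsto \mu(t)(K)$ is locally bounded. The map $t \mapsto \mu(t)$ is weakly continuous outside a countable set.
\end{enumerate}
Property (ii) is the integrated form of the definition, see \cite[Main Result]{Lahiri} and \cite[Section 3]{LW0}. For (i) and (iii) see \cite[3.10]{LW0}.
\end{para}

\begin{para}[Rescalings and flat points]\label{para:rescale}
For $a = (t,x) \in J \times U$ and $r > 0$, the formula
\[
\mu^{a;r}(s)(A) = r^{-k}\mu(t + r^2s)(x + rA)
\]
defines a Brakke flow, whose domain exhausts $\R \times \R^n$ as $r \downarrow 0$. Limits of these measures are taken against $\KK(\R^n)$. A tangent flow at $a$ is a limit, at every time $s$, along a sequence $r_i \downarrow 0$.

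We call $a$ \emph{flat} if there are a positive integer $\theta(a)$ and $T(a) \in \G(n,k)$ with
\[
\lim_{r \downarrow 0}\mu^{a;r}(0) = \lambda_a := \theta(a)\,\HH^k \weight T(a).
\]
This is a condition on the single measure $\mu(t)$: it has the approximate tangent plane $\Tan^k(\mu(t),x) = T(a)$, with density $\boldsymbol{\Theta}^k(\mu(t),x) = \theta(a)$. Let $F$ be the set of flat points. Integral varifolds have approximate tangent planes almost everywhere \cite[3.5]{Allard}, so
\begin{equation}\label{eq:slices}
\mu(t) = \theta(t,\cdot)\,\HH^k \weight F_t \quad \text{for almost every } t.
\end{equation}
By \eqref{eq:fubini}, every Borel set disjoint from $F$ is therefore $\|V\|$ null. In particular, $\spt\|V\|$ lies in the closure of $F$.
\end{para}

\begin{para}[Gaussian density]\label{para:gauss}
For $t < t_0$ let
\[
\Phi_{(t_0,x_0)}(t,x) = (4\pi(t_0-t))^{-k/2}\exp\Big({-\frac{|x-x_0|^2}{4(t_0-t)}}\Big).
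\]
The Gaussian density at $a = (t_0,x_0)$ is $\Theta(V,a) = \lim_{t \uparrow t_0}\mu(t)(f\,\Phi_a(t,\cdot))$, where $f \in \KK(U)$ equals $1$ near $x_0$. By \ref{para:brakke}(iii) the choice of $f$ is immaterial.
\end{para}

\begin{definition}
A \emph{barrier} is a positive multiple of a function
\[
\psi(t,x) = (q - |x-v|^2 - 2kt)_+^4, \qquad q \in \R,\ v \in \R^n.
\]
\end{definition}

\begin{lemma}[Brakke, Huisken, Ecker]\label{lem:barrier}
Let $[t_1,t_2] \subset J$, and let $\psi$ be a barrier with $\spt\psi(t_1,\cdot) \subset U$. If $w = 1$, or $w = \Phi_{(t_0,x_0)}$ with $t_0 > t_2$, then
\[
\mu(t_2)((\psi w)(t_2,\cdot)) \le \mu(t_1)((\psi w)(t_1,\cdot)).
\]
\end{lemma}

\begin{proof}
We may take $\psi = u_+^4$ with $u = q - |x-v|^2 - 2kt$. For every $S \in \G(n,k)$, differentiation gives
\[
\partial_t\psi - \Div_S\nabla\psi = -48u_+^2|S(x-v)|^2 \le 0, \qquad \partial_t w + \Div_S\nabla w + \frac{|S^\perp\nabla w|^2}{w} = 0.
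\]
Use $\phi = \psi w$ in \ref{para:brakke}(ii), and add the identity \ref{para:brakke}(i) for $X = \psi\nabla w - w\nabla\psi$. Since $\h \perp S$, the integrand becomes
\[
w\,(\partial_t\psi - \Div_S\nabla\psi) - \psi w\,\big|\h - w^{-1}S^\perp\nabla w\big|^2 \le 0. \qedhere
\]
\end{proof}

We use this lemma with $w = 1$ everywhere except in \ref{lem:lower}.

\section{Sphere Barriers and Parabolic Rectifiability}\label{sec:rect}

\begin{proposition}\label{prop:graphs}
For every $L > 0$, the set $F$ is covered by countably many closed $L$-graphs.
\end{proposition}

\begin{proof}
Choose $0 < \varepsilon < 1/3$ with $3\varepsilon(1-9\varepsilon^2)^{-1/2} \le L$, and put $\Lambda = (k+3)/\varepsilon$ and $m = \al(k)\varepsilon^k/2$. For $T \in \G(n,k)$ the continuous function
\[
g_T(z) = (2\Lambda|T^\perp z| - |z|^2)_+^4
\]
is supported in $\B(0,2\Lambda)$ and vanishes on $T$. For $j = 1,2,\dots$, let $F_j$ consist of those $a = (t,x) \in F$ for which $\B(x,2\Lambda/j) \subset U$ and
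\[
\mu^{a;r}(0)(g_{T(a)}) < m < \mu^{a;r}(0)(\B(0,\varepsilon)) \quad \text{whenever } 0 < r \le 1/j.
\]
At any flat point, as $r \downarrow 0$, the left side tends to $0$ and the right side to $2m\theta(a)$. Hence $F = \bigcup_j F_j$.

Let $a = (t,x)$ and $b = (t',x')$ be distinct points of $F_j$ with $t \le t'$ and $r := d(a,b) \le 1/j$. We claim that
\begin{equation}\label{eq:cone}
|T(a)^\perp(x'-x)| \le 2\varepsilon\, d(a,b).
\end{equation}
Write $b = (t + r^2s, x + ry)$, so that $0 \le s \le 1$ and $|y| \le 1$. If \eqref{eq:cone} fails, there is $v \in T(a)^\perp$ with $|v| = \Lambda$ and $v \cdot y > 2\varepsilon\Lambda$. Consider the barrier
\[
\psi(\tau,z) = (\Lambda^2 - |z-v|^2 - 2k\tau)_+^4 = (2v \cdot z - |z|^2 - 2k\tau)_+^4.
\]
Then $\psi(0,\cdot) \le g_{T(a)}$. Also $\psi(s,\cdot) \ge 1$ on $\B(y,\varepsilon)$, because on that ball
\[
2v \cdot z - |z|^2 - 2ks \ge 2\varepsilon\Lambda - 4 - 2k = 2.
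\]
Applying \ref{lem:barrier} to $\mu^{a;r}$, we reach the contradiction
\begin{align*}
m < \mu^{b;r}(0)(\B(0,\varepsilon)) &= \mu^{a;r}(s)(\B(y,\varepsilon)) \\
&\le \mu^{a;r}(s)(\psi(s,\cdot)) \le \mu^{a;r}(0)(\psi(0,\cdot)) \le \mu^{a;r}(0)(g_{T(a)}) < m.
\end{align*}
This proves \eqref{eq:cone}.

Now divide $F_j$ into countably many sets $E$ of $d$-diameter at most $1/j$, each having a plane $T$ with $\|T(a) - T\| \le \varepsilon$ for all $a \in E$. Given two points $a = (t,x)$ and $b = (t',x')$ of $E$, we apply \eqref{eq:cone} at the earlier one (at either, if $t = t'$) and obtain
\[
|T^\perp(x'-x)| \le 3\varepsilon\, d(a,b).
\]
This inequality passes to the closure of $E$, which is then an $L$-graph by \eqref{eq:pyth} and the choice of $\varepsilon$.
\end{proof}

\begin{lemma}[Clearing out]\label{lem:lower}
There is $c = c(k) > 0$ such that $\|V\|(\B_d(a,r)) \ge cr^{k+2}$ whenever $a \in \spt\|V\|$ and $\B_d(a,r) \subset J \times U$. Consequently, every $\|V\|$ null subset of $\spt\|V\|$ is $\HH^{k+2}_d$ null.
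\end{lemma}

\begin{proof}
By \ref{para:rescale}, $\B_d(a,r)$ contains a ball of radius $r/2$ centred in $F$. So it suffices to prove the bound for $a \in F$, and we translate $a$ to $(0,0)$. Let $0 < \tau \le r^2/(2k+2)$ and $B^\tau = \B(0,\sqrt{(2k+1)\tau})$, so that $\{-\tau\} \times B^\tau \subset \B_d(a,r)$. Apply \ref{lem:barrier} on $[-\tau,0]$, with $\psi(t,x) = (1 - (|x|^2 + 2kt)/\tau)_+^4$ and $w = \Phi_{(\delta^2,0)}$, where $\delta > 0$. This gives
\[
\int \Big(1 - \frac{\delta^2|z|^2}{\tau}\Big)_+^4\, \frac{e^{-|z|^2/4}}{(4\pi)^{k/2}}\ d\mu^{a;\delta}(0)_z \le \frac{(2k+1)^4}{(4\pi\tau)^{k/2}}\,\mu(-\tau)(B^\tau).
\]
As $\delta \downarrow 0$, the lower limit of the left side is at least $\theta(a) \ge 1$. Therefore $\mu(-\tau)(B^\tau) \ge (2k+1)^{-4}(4\pi\tau)^{k/2}$, and integration in $\tau$ yields the bound.

Let $N \subset \spt\|V\|$ be $\|V\|$ null and let $\eta > 0$. Choose an open set $O$ with $N \subset O \subset J \times U$ and $\|V\|(O) < \eta$. The $5r$ covering lemma \cite[1.2]{Heinonen} provides countably many disjoint balls $\B_d(a_i,r_i) \subset O$, with $a_i \in N$ and $r_i < \eta$, such that the balls $\B_d(a_i,5r_i)$ cover $N$. Since $\sum_i (5r_i)^{k+2} \le 5^{k+2}\eta/c$ and $\eta$ is arbitrary, $\HH^{k+2}_d(N) = 0$.
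\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Given $L > 0$, let $G_1, G_2, \dots$ be the closed $L$-graphs from \ref{prop:graphs}. The Borel set $\spt\|V\| \setminus \bigcup_i G_i$ is disjoint from $F$. It is therefore $\|V\|$ null by \ref{para:rescale}, and $\HH^{k+2}_d$ null by \ref{lem:lower}.
\end{proof}

\section{Tangent Flows and Densities}\label{sec:tangent}

\begin{para}[Uniform sets]\label{para:uniform}
Fix a countable family $\mathscr{C} \subset \KK(\R^n)$ on which convergence of Radon measures can be tested. For $f \in \mathscr{C}$, the number $\mu^{(t,x);r}(0)(f)$ is Borel in $t$ by \ref{para:brakke}(iii), and continuous in $(x,r)$. So it is jointly Borel, and limits and suprema in $r$ may be taken over the rationals. As the measures $\theta\,\HH^k \weight T$ form a $\sigma$-compact family, parametrised continuously and injectively by $(\theta,T)$, the set $F$ and the maps $\theta$ and $T$ are Borel (cf.\ \cite[Theorem C]{LW0}). In particular, $\|V\|$ almost every point is flat.

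Call a compact set $K \subset F$ \emph{uniform} if $\theta$ and $T$ are continuous on $K$ and, for each $f \in \mathscr{C}$, the convergence $\mu^{a;r}(0)(f) \to \lambda_a(f)$ is uniform in $a \in K$. By the theorems of Lusin and Egorov, countably many uniform sets cover $\|V\|$ almost all of $J \times U$. If $K$ is uniform, then
\begin{equation}\label{eq:uniform}
\mu^{b_i;r_i}(0) \to \lambda_a \quad \text{whenever } b_i \in K,\ b_i \to a,\ r_i \downarrow 0.
\end{equation}
\end{para}

\begin{lemma}\label{lem:area}
For $\sigma \in \{d,\rho\}$ and every Borel set $B \subset J \times U$,
\[
\kappa_\sigma\|V\|(B) = \int_{B \cap F}\theta\ d\HH^{k+2}_\sigma.
\]
\end{lemma}

\begin{proof}
We may assume $B \subset F$. Suppose first that $\theta$ is constant on $B$ and that $B$ lies in a closed $L$-graph over a plane $T$. Then
\[
\sigma(\p_T a,\p_T b) \le \sigma(a,b) \le (1+2L)\,\sigma(\p_T a,\p_T b) \quad \text{for } a,b \in B,
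\]
and on each time slice $\sigma$ is the Euclidean distance. Hence, by Fubini's theorem on $\R \times T$, both $\HH^{k+2}_\sigma(B)$ and $\kappa_\sigma\int\HH^k(B_t)\,dt$ lie between $\kappa_\sigma\LL^{k+1}(\p_T B)$ and $(1+2L)^{k+2}$ times this number. By \eqref{eq:fubini} and \eqref{eq:slices}, each side of the asserted equation is thus at most $(1+2L)^{k+2}$ times the other. By \ref{prop:graphs}, every Borel subset of $F$ is a countable disjoint union of such sets, and so satisfies the same two inequalities. Let $L \downarrow 0$.
\end{proof}

\begin{lemma}\label{lem:vertical}
Let $K \subset F$ be compact. For $\|V\|$ almost every $a = (t,x) \in K$,
\begin{equation}\label{eq:vertical}
\lim_{r \downarrow 0} r^{-1}\dist_d((t + r^2s,x),K) = 0 \quad \text{for all } s \in \R.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be a closed $L$-graph over $T$, and let $A = \p_T(K \cap G)$. Lebesgue measure on $(\R \times T,d)$ is doubling, so almost every point of $A$ is a density point of $A$ with respect to $d$-balls \cite[1.8]{Heinonen}. The inverse of $\p_T|G$ is Lipschitz, so \ref{lem:area} shows that $\p_T a$ is such a density point for $\|V\|$ almost every $a \in K \cap G$.

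For such an $a = (t,x)$ and any $s$, there are points $b_r = (t_r,x_r) \in K \cap G$ with $d(\p_T b_r,(t + r^2s,Tx)) = o(r)$, since otherwise $A$ would miss a fixed proportion of arbitrarily small balls about $\p_T a$. The graph condition gives
\[
|T^\perp(x_r - x)| \le L\,d(\p_T b_r,\p_T a) \le L|s|^{1/2}r + o(r).
\]
Thus the upper limit of the quotient in \eqref{eq:vertical} is at most $L|s|^{1/2}$ for all $s$. By \ref{prop:graphs} this holds at $\|V\|$ almost every point of $K$. Now take $L = 1, 1/2, 1/3, \dots$.
\end{proof}

\begin{theorem}\label{thm:tangent}
For $\|V\|$ almost every $a \in F$, we have $\lim_{r \downarrow 0}\mu^{a;r}(s) = \lambda_a$ for all $s \in \R$.
\end{theorem}

\begin{proof}
It suffices to consider a point $a = (t,x)$ of a uniform set $K$ at which \eqref{eq:vertical} holds. Let $r_i \downarrow 0$, write $\mu_i = \mu^{a;r_i}$, and fix $s \in \R$ and $\eta > 0$. By \eqref{eq:vertical} there are points
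\[
b_i^\pm = (t + r_i^2s_i^\pm,\ x + r_iz_i^\pm) \in K \quad \text{with} \quad s_i^\pm \to s \pm \eta, \quad z_i^\pm \to 0.
\]
The measure $\mu_i(s_i^\pm)$ is the translate of $\mu^{b_i^\pm;r_i}(0)$ by $z_i^\pm$, so it tends to $\lambda_a$ by \eqref{eq:uniform}. For any barrier $\psi$ and all large $i$, \ref{lem:barrier} gives
\[
\mu_i(s_i^+)(\psi(s_i^+,\cdot)) \le \mu_i(s)(\psi(s,\cdot)) \le \mu_i(s_i^-)(\psi(s_i^-,\cdot)).
\]
The outer terms tend to $\lambda_a(\psi(s \pm \eta,\cdot))$. Letting $\eta \downarrow 0$, we conclude that
\[
\mu_i(s)(\psi(s,\cdot)) \to \lambda_a(\psi(s,\cdot)).
\]
Here $\psi(s,\cdot)$ can be any translate of $\chi_q(z) = (q - |z|^2)_+^4$, for any $q > 0$. Hence the measures $\mu_i(s)$ are locally bounded as $i \to \infty$, and every subsequential limit $\lambda$ satisfies $\lambda * \chi_q = \lambda_a * \chi_q$. The functions $\chi_q/\int\chi_q\,d\LL^n$ form an approximate identity as $q \downarrow 0$, so $\lambda = \lambda_a$.
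\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The first assertion is \ref{thm:tangent}. Let $a = (t,x) \in F$ be a point at which it holds. The barrier $\psi(s,z) = (2k + 2 - |z|^2 - 2ks)_+^4$ is at least $1$ on $[-1,1] \times \B(0,1)$. So for $|s| \le 1$ and small $r$, \ref{lem:barrier} gives
\[
\mu^{a;r}(s)(\B(0,1)) \le \mu^{a;r}(-1)(\psi(-1,\cdot)).
\]
The right side converges as $r \downarrow 0$. Hence there are $C < \infty$ and $r_0 > 0$, depending on $a$, such that $\B_\rho(a,r_0) \subset J \times U$ and
\begin{equation}\label{eq:upper}
\mu(t')(\B(x,r)) \le Cr^k \quad \text{for } 0 < r \le r_0,\ |t'-t| \le r^2.
\end{equation}
Spheres about the origin are $\lambda_a$ null, so dominated convergence yields
\begin{align*}
r^{-k-2}\|V\|(\B_\rho(a,r)) &= \int_{-1}^1 \mu^{a;r}(s)(\B(0,1))\,ds \to 2\al(k)\theta(a), \\
r^{-k-2}\|V\|(\B_d(a,r)) &= \int_{-1}^1 \mu^{a;r}(s)\big(\B(0,\sqrt{1-|s|})\big)\,ds \to \be(k)\theta(a).
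\end{align*}

For the Gaussian density, take $f$ as in \ref{para:gauss} with $0 \le f \le 1$ and $\spt f \subset \B(x,r_0)$. The measures $\gamma_r = f(x + r\,\cdot)\,\mu^{a;r}(-1)$ tend to $\lambda_a$. For $r \le r_0$ and $l \ge 1$, using \eqref{eq:upper} at the radius $\min\{lr,r_0\}$ gives $\gamma_r(\B(0,l)) \le Cl^k$. The tails of the following integrals are therefore uniformly small, and
\[
\Theta(V,a) = \lim_{r \downarrow 0}\int\frac{e^{-|z|^2/4}}{(4\pi)^{k/2}}\,d\gamma_r = \int\frac{e^{-|z|^2/4}}{(4\pi)^{k/2}}\,d\lambda_a = \theta(a).
\]

Finally, by \ref{lem:lower}, the points $a$ just considered make up $\HH^{k+2}_d$ and $\HH^{k+2}_\rho$ almost all of $\spt\|V\|$. At these points
\[
\boldsymbol{\nu}(k)^{-1}\Theta^{k+2}_\rho(\|V\|,a) = \theta(a)/\kappa_\rho, \qquad \boldsymbol{\omega}(k)^{-1}\Theta^{k+2}_d(\|V\|,a) = \theta(a)/\kappa_d,
\]
while outside $\spt\|V\|$ both densities vanish. The two formulae for $\|V\|$ now follow from \ref{lem:area}.
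\end{proof}

\begin{remark}
In \cite{LW} uniqueness is also stated for the space-time-Grassmann measure $V$, which is the image of $\|V\|$ under $a \mapsto (a,T(a))$. This version follows as well. By \ref{thm:tangent}, \eqref{eq:upper} and dominated convergence, the parabolic rescalings of $\|V\|$ at almost every $a$ tend to $\LL^1 \times \lambda_a$. If $K$ is uniform, the density theorem \cite[2.10.19(4)]{Federer} gives $\|V\|(\B_d(a,r) \setminus K) = o(r^{k+2})$ for $\HH^{k+2}_d$ almost every $a \in K$, and hence, by \ref{lem:area}, for $\|V\|$ almost every $a \in K$. Since $T$ is continuous on $K$, the rescalings of $V$ at such points tend to $\LL^1 \times \lambda_a \times \delta_{T(a)}$.
\end{remark}

\end{document}
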